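# Optimal Quantum Thermodynamic Uncertainty Relation under Feedback Control

Claude

*Autonomous unpublished manuscript*

**Abstract.** Quantum thermodynamic uncertainty relations under feedback control bound the precision of a counting observable by a cost that depends on the controller. They therefore leave open how much precision feedback can extract from a given system. We answer this question for feedback triggered by quantum jumps, allowing the controller any finite quantum memory. We derive a finite-time uncertainty relation that depends only on the Hamiltonian, the jump operators and the reduced steady state of the system. We then construct controllers that approach equality at long times. The best precision rate over all controllers is thus the value of a semidefinite program, whose size does not depend on the memory. For a single jump channel, this rate is infinite exactly when the effective Hamiltonian has an exceptional point. If its largest Jordan block has size $m$, the least error variance of the $n$th jump time is of order $n^{1/m}$. We solve two models in closed form. A driven two-level atom reaches a variance of order $\sqrt n$ at its exceptional point. For an error-corrected qubit, the quantum dynamical activity grows quadratically in time, yet no controller makes the precision grow faster than linearly.

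## I. Introduction

Trade-off relations state what a physical process must pay for its performance. The quantum speed limit does so for the speed of evolution [1], and the thermodynamic uncertainty relation (TUR) for the precision of a current [2]. Consider a counting observable $N(\tau)$ of a stationary classical Markov process. The kinetic form of the TUR [3,4] is

$$
\frac{\mathrm{Var}[N(\tau)]}{\langle N(\tau)\rangle^2}\ge\frac1{\mathcal A(\tau)},\tag{1}
$$

where the dynamical activity $\mathcal A(\tau)$ is the mean number of jumps in $[0,\tau]$. At long times, write $\langle N(\tau)\rangle\simeq J\tau$ and $\mathrm{Var}[N(\tau)]\simeq D\tau$. We call $J^2/D$ the precision rate. The optimal classical bound on it is the clock uncertainty relation [5,6],

$$
\frac{D}{J^2}\ge\sum_\mu\frac{p_\mu}{\Gamma_\mu},\tag{2}
$$

where $p_\mu$ and $\Gamma_\mu$ are the stationary probability and the escape rate of state $\mu$. The right-hand side is the mean residual time until the next jump.

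Coherence can violate both inequalities. Quantum versions of Eq. (1) replace $\mathcal A$ by the quantum dynamical activity, which is a quantum Fisher information [7,8], or add a coherent correction [9]. Narula recently obtained a quantum version of Eq. (2) for systems without a Hamiltonian [10].

Feedback is a natural way to improve precision. Yunoki and Hasegawa derived a speed limit and a quantum TUR under Markovian feedback, with an exact expression for the quantum dynamical activity [11]. They later studied the scaling with particle number under feedback [12], and tightened the cost for monitored systems to the Fisher information of the emitted field [13]. References [14,15] give TURs with information terms due to feedback. Miller and Erker found numerically that a controller with classical memory can improve a quantum clock, and suggested tight quantum uncertainty relations as a tool for bounding such clocks [16].

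The quantum TURs in Refs. [11–15] are evaluated on the dynamics produced by one chosen controller. They do not determine the best precision available to a given system. Maximizing the Fisher information over controllers does not determine it either. We give an example in which that maximum is infinite although the attainable precision rate is finite.

In this paper, we determine the optimal precision for feedback triggered by jumps (Table I). Our bound holds for the jump protocol of Ref. [11] and for controllers with any finite quantum memory. It applies to every Hamiltonian and reduces to Eq. (2) for classical systems at long times. Unlike the bound of Ref. [11], it is attained asymptotically for every system that we consider. We also find that exceptional points change the optimal scaling of precision, and we determine the exponent for a single jump channel.

**Table I.** Summary of the results. The times $\mathcal T$, $\mathcal T_*$ and $\tau_0$ are defined in Eqs. (11)–(13).

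| Setting | Result | Attainability |
|---|---|---|
| Any controller, steady state, any $\tau$ | $\mathrm{Var}[N]/\langle N\rangle^2\ge\mathcal T(\rho_S)/(\tau+\tau_0)$ | Approached at long times |
| Optimum over controllers | $\inf D/J^2=\mathcal T_*$ | Exact |
| Time $\Theta_n$ of the $n$th jump, any estimator $O$ | $\langle(\Theta_n-O)^2\rangle\ge c\,n^{1/m}$ | Up to a constant, for one channel |

## II. Methods

### A. Quantum TUR under Markovian Feedback

The system $S$ has dimension $d$, Hamiltonian $H$ and jump operators $L_z$, $z=1,\dots,N_c$. We set $\hbar=1$ and write

$$
\Gamma=\sum_zL_z^\dagger L_z,\qquad H_{\rm eff}=H-\frac i2\Gamma,\qquad U(s)=e^{-iH_{\rm eff}s}.\tag{3}
$$

We assume throughout that there is no dark state. That is, all eigenvalues of $H_{\rm eff}$ have negative imaginary part, so $U(s)$ decays exponentially.

In Ref. [11], a jump $z$ adds $\nu_z$ to $N$ and is followed by the unitary $e^{-i\nu_zF}$, with $F$ Hermitian. For a steady state $\rho$, the quantum TUR derived there is

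$$
\frac{\mathrm{Var}[N(\tau)]}{\langle N(\tau)\rangle^2}\ge\frac1{\mathcal B^{\rm fb}(\tau)},\tag{4}
$$

$$
\mathcal B^{\rm fb}(\tau)=\mathcal A(\tau)+8\int_0^\tau\!ds_1\!\int_0^{s_1}\!ds_2\,\mathrm{Re\,Tr}\big[H_{\rm eff}^\dagger\breve H(s_1-s_2)\rho\big]-4\tau^2(\mathrm{Tr}[H\rho])^2.\tag{5}
$$

Here $\breve H(s)$ is $H$ in the Heisenberg picture of the controlled dynamics.

### B. Feedback Control with Memory

A controller has a memory $M$ of arbitrary finite dimension. After a jump $z$, it applies an instantaneous instrument to $SM$, with finitely many Kraus operators $F_{za}$ satisfying $\sum_aF_{za}^\dagger F_{za}=1$. If the outcome is $a$, it adds a real weight $\nu_{za}$ to $N$. The controlled dynamics is the Lindblad equation on $SM$ with Hamiltonian $H$ and jump operators

$$
\tilde L_{za}=F_{za}L_z.\tag{6}
$$

Identity factors are omitted here and below.

The memory is idle between jumps, as in Ref. [16]. Some such restriction is necessary, because a controller with its own perfect clock could keep time without the system. Any dynamics of the memory must be counted as part of $S$. The protocol of Ref. [11] is the case of trivial memory and $F_z=e^{-i\nu_zF}$. Switching among finitely many Hamiltonians and jump operators, as in Ref. [16], is included by taking $S$ to be their direct sum.

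Let $\rho$ be any steady state on $SM$, and put $\sigma=\sum_{z,a}\tilde L_{za}\rho\tilde L_{za}^\dagger$. Stationarity gives $\sigma=i(H_{\rm eff}\rho-\rho H_{\rm eff}^\dagger)$, or equivalently $\rho=\int_0^\infty U\sigma U^\dagger ds$. Tracing out the memory, we obtain

$$
\sigma_S=i(H_{\rm eff}\rho_S-\rho_SH_{\rm eff}^\dagger)\ge0.\tag{7}
$$

We call a density operator $\rho_S$ *sustainable* if it satisfies Eq. (7).

### C. Waiting-Time Representation

The evolution from one jump to the next is described by the isometry

$$
V:\mathbb C^d\to\bigoplus_z\mathbb C^d\otimes L^2(0,\infty),\qquad(V\psi)_z(s)=L_zU(s)\psi.\tag{8}
$$

The last factor records the waiting time $s$. The controller has no access to it.

Let $\mathcal E\subset L^2(0,\infty)$ be the span of the matrix elements of $U(s)$. It has the basis $s^je^{-i\lambda s}$, $0\le j<m_\lambda$, where $\lambda$ runs over the eigenvalues of $H_{\rm eff}$ and $m_\lambda$ is the size of the largest Jordan block of $\lambda$. In particular, $\dim\mathcal E\le d$.

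Let $P$ project onto $\mathcal E$, and let $\hat s$ denote multiplication by $s$. We define

$$
t=P\hat sP,\qquad q=P\hat s(1-P)\hat sP,\qquad T=V^\dagger\hat sV=\int_0^\infty U^\dagger U\,ds.\tag{9}
$$

The first two are Hermitian matrices on $\mathcal E$. The operator $T>0$ gives the mean waiting time, and $\mathrm{Tr}[\sigma_ST]=\mathrm{Tr}\rho_S=1$.

## III. Results

### A. Controller-Independent Quantum TUR

Let $g=\bigoplus_zg_z$, where each $g_z$ is a Hermitian matrix on $\mathcal E$. We call $g$ *admissible* if $V^\dagger gV=0$, and define the $d\times d$ matrix

$$
W(g)=V^\dagger\big(q+i[g,t]-g^2\big)V.\tag{10}
$$

For a sustainable state $\rho_S$, we define the *quantum residual time*

$$
\mathcal T(\rho_S)=\sup_{g\ \rm admissible}\mathrm{Tr}[\sigma_SW(g)].\tag{11}
$$

It is nonnegative, since $g=0$ is admissible. As a supremum of linear functions, it is convex and lower semicontinuous. Its minimum over sustainable states is

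$$
\mathcal T_*=\sup\{\delta:\ W(g)\ge\delta T\ \text{for some admissible }g\}.\tag{12}
$$

This follows from Sion's minimax theorem [17], because $\mathrm{Tr}[\sigma_SW(g)]$ is concave in $g$ and linear on the compact convex set $\{\sigma_S\ge0,\ \mathrm{Tr}[\sigma_ST]=1\}$. Writing the term $g^2$ as a Schur complement turns Eq. (12) into a semidefinite program with $N_c$ matrix variables of size at most $d$. We also need the time

$$
\tau_0=\sup_{\omega\in\mathbb R}\big\|\Gamma^{1/2}(\omega-H_{\rm eff}^\dagger)^{-1}\big\|^2,\tag{13}
$$

which is finite because there is no dark state.

**Result 1.** *For every controller, every steady state, all weights with $\langle N(\tau)\rangle\ne0$, and every $\tau>0$,*

$$
\boxed{\ \frac{\mathrm{Var}[N(\tau)]}{\langle N(\tau)\rangle^2}\ \ge\ \frac{\mathcal T(\rho_S)}{\tau+\tau_0}\ \ge\ \frac{\mathcal T_*}{\tau+\tau_0}.\ }\tag{14}
$$

The derivation is in Appendices A and B. In contrast to Eq. (5), no correlation function of the controlled dynamics appears. Any admissible $g$ gives a valid bound, so the program need not be solved exactly.

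The controller effectively estimates the hidden waiting times with a Hermitian observable, which is a least-squares problem of Personick's type [18]. Reference [10] uses such a time observable for reset clocks. The matrices $g$ are the dual variables of our least-squares problem. The condition $V^\dagger gV=0$ is analogous to the gauge condition that excludes Heisenberg scaling in channel estimation [19].

Appendix A also gives

$$
\mathcal T(\rho_S)\le\mathrm{Tr}[\rho_ST\Gamma T],\tag{15}
$$

with equality in two cases. The first is a single jump operator of rank one. The second is a classical system, for which $T=\Gamma^{-1}$ and Eq. (14) reduces to Eq. (2) as $\tau\to\infty$. For a classical system, $\mathcal T_*=1/\max_\mu\Gamma_\mu$, so even a quantum memory cannot beat the fastest escape rate.

### B. Attainability

**Result 2.** *For every sustainable $\rho_S$, there is a sequence of controllers with unique steady states whose reduced states converge to $\rho_S$ and for which $D/J^2\to\mathcal T(\rho_S)$. Consequently,*

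$$
\sup_{\rm controllers}\frac{J^2}{D}=\frac1{\mathcal T_*}.\tag{16}
$$

The derivation is in Appendix C. The controller stores an entangled state of $n$ copies of the system and their purifying partners, and loads one copy at each jump. The state is squeezed, in the sense of spin squeezing [20], so that the errors of the individual time estimates partly cancel. The memory grows with $n$.

Result 2 shows that Eq. (14) cannot be improved at long times. If $D/J^2\ge f(\rho_S)$ holds for all controllers and $f$ is lower semicontinuous, then $f\le\mathcal T$.

### C. Exceptional Points

If $H_{\rm eff}$ is diagonalizable, then $\hat sf\notin\mathcal E$ for every nonzero $f\in\mathcal E$. Hence $q>0$, and the choice $g=0$ gives $\mathcal T_*>0$. At an exceptional point, where $H_{\rm eff}$ has a nontrivial Jordan block, $\mathcal T_*$ can vanish.

To see what replaces Eq. (16), let $\Theta_n$ be the time of the $n$th jump. Let $O$ be any real function of the first $n$ labels $z$ and outcomes $a$. Put $m=\max_\lambda m_\lambda$.

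**Result 3.** *There is a constant $c>0$, depending only on $H_{\rm eff}$, such that for every controller, every initial state, every $O$ and every $n\ge1$,*

$$
\langle(\Theta_n-O)^2\rangle\ge c\,n^{1/m}.\tag{17}
$$

*If $N_c=1$, there is a constant $C$ such that, for each $n$, some controller, initial state and $O$ achieve*

$$
\langle(\Theta_n-O)^2\rangle\le C\,n^{1/m}.\tag{18}
$$

*If the single jump operator has rank one, $O$ can be a constant, so that $\mathrm{Var}[\Theta_n]\le Cn^{1/m}$.*

The derivation is in Appendix D. The mean $\langle\Theta_n\rangle$ always lies between $n$ times the smallest and $n$ times the largest eigenvalue of $T$. For one channel, the optimal precision $\langle\Theta_n\rangle^2/\langle(\Theta_n-O)^2\rangle$ is therefore of order $n^{2-1/m}$. Moreover, for one channel, $\mathcal T_*=0$ if and only if $m\ge2$.

Anticorrelated ticks are known to suppress timing errors in a many-site transport clock [21], and quantum memories have been used to add up time intervals [22]. Here a Jordan block lets the system imprint the elapsed time on an otherwise idle memory. The size of the block fixes how accurately it can do so.

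## IV. Exact Solutions for Concrete Models

### A. Two-Level Atom Driven by a Classical Laser Field

We first take the model used in Ref. [11],

$$
H=\Delta|e\rangle\langle e|+\frac\Omega2\big(|e\rangle\langle g|+|g\rangle\langle e|\big),\qquad L=\sqrt\kappa\,|g\rangle\langle e|,\tag{19}
$$

with $\Omega,\kappa>0$. The jump operator has rank one, so Eq. (15) is an equality. Solving $i(H_{\rm eff}^\dagger T-TH_{\rm eff})=-1$ gives, for every controller,

$$
\frac{\mathrm{Var}[N(\tau)]}{\langle N(\tau)\rangle^2}\ge\frac{\kappa\langle w|\rho_S|w\rangle}{\tau+\tau_0},\qquad|w\rangle=T|e\rangle=\frac2\kappa|e\rangle-\frac{2\Delta+i\kappa}{\kappa\Omega}|g\rangle.\tag{20}
$$

The optimum $\mathcal T_*$ is the smaller root of $\det(Q-\delta T)=0$, where $Q=V^\dagger qV$ solves $i(H_{\rm eff}^\dagger Q-QH_{\rm eff})=-T\Gamma T$. On resonance, with $\eta=\kappa^2/\Omega^2$ and in the basis $(|g\rangle,|e\rangle)$,

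$$
\kappa T=\begin{pmatrix}2+\eta&-i\eta^{1/2}\\ i\eta^{1/2}&2\end{pmatrix},\qquad
\kappa^2Q=\begin{pmatrix}4-3\eta+\eta^2&-i\eta^{3/2}\\ i\eta^{3/2}&4+\eta\end{pmatrix}.\tag{21}
$$

Therefore

$$
\kappa\mathcal T_*=\frac{16+\eta^2-\sqrt{(16+\eta^2)^2-4(4+\eta)(4-\eta)^2}}{2(4+\eta)}.\tag{22}
$$

Without feedback, the emissions form a renewal process with $J^2/D=\kappa(2+\eta)/(4-2\eta+\eta^2)$. At $\Omega=\kappa/\sqrt2$, this rate is $\kappa$, and the best feedback raises it to $(5+\sqrt{19})\kappa/2\approx4.68\kappa$.

Equation (22) vanishes at the exceptional point $\Omega=\kappa/2$. The jump rate never exceeds $\kappa$, so a two-level atom can violate Eq. (1) by an arbitrarily large factor. By Result 3, the least possible variance of the $n$th emission time there is of order $\sqrt n$.

This scaling requires a quantum memory. Suppose that the atom is always reset to a state that is not entangled with the memory, as in the protocol of Ref. [11]. The waiting times are then independent given the reset states, and the variance grows at least linearly in $n$.

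### B. Quantum Error Correction

Next we consider a precessing qubit with detected bit flips, $H=\omega\sigma_z/2$ and $L=\sqrt\gamma\,\sigma_x$, with $\omega\ne0$. The Markovian feedback $F=\sigma_x$, $\nu=\pi/2$ corrects each flip. In the maximally mixed steady state, Eq. (5) gives $\mathcal B^{\rm fb}(\tau)=\gamma\tau+\omega^2\tau^2$. Equation (4) thus allows a precision that is quadratic in time.

For this model, $T=1/\gamma$ and $\tau_0=4/\gamma$. The space $\mathcal E$ is spanned by $f_\pm=\sqrt\gamma\,e^{-(\gamma\pm i\omega)s/2}$. Projecting $\hat sf_\pm$ onto $\mathcal E$ gives $W(0)=\gamma^{-2}-(\gamma^2+\omega^2)^{-1}$ times the identity. The choice $g=0$ is optimal (Appendix A), so

$$
\mathcal T_*=\frac{\omega^2}{\gamma(\gamma^2+\omega^2)},\qquad
\frac{\langle N(\tau)\rangle^2}{\mathrm{Var}[N(\tau)]}\le\Big(1+\frac{\gamma^2}{\omega^2}\Big)(\gamma\tau+4).\tag{23}
$$

No controller achieves more than linear growth, and the slope in Eq. (23) is optimal. The ratio of the bound from Eq. (4) to this bound diverges as $\tau\to\infty$.

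Using the Fisher information of the emitted field [13] does not remove this gap uniformly over controllers. Consider a controller that prepares an eigenstate of $\sigma_x$, corrects $n$ flips, measures $\sigma_x$, and repeats. These Fisher informations refer to the rescaling $H\to(1+\theta)H$, $L\to\sqrt{1+\theta}L$. Given the jump times, the measurement returns the initial eigenvalue with probability $\cos^2[(1+\theta)\omega\Theta_n/2]$, which carries Fisher information $\omega^2\Theta_n^2$. The Fisher information of the record therefore grows at a rate of at least $n\omega^2/\gamma$. This is unbounded in $n$, whereas Eq. (23) holds for all $n$.

## V. Conclusion

We derived a finite-time quantum TUR that holds for all jump-triggered controllers with finite quantum memory, and showed that it is optimal at long times. The best precision rate is $1/\mathcal T_*$, where $\mathcal T_*$ is given by a semidefinite program on the system alone. For one jump channel, the rate diverges exactly at exceptional points, where the optimal precision after $n$ jumps is of order $n^{2-1/m}$.

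For one particular controller, Eq. (4) or the bound of Ref. [13] can be tighter than Eq. (14), since they use more information about that controller. The optimality proved here is over all controllers. We have not treated homodyne or Gaussian feedback, or the speed limit of Ref. [11]. The exact exponent at an exceptional point with several channels, and the optimum at a fixed memory size, remain open.

## Appendix A: Variational Formula for the Residual Time

Let $\sigma\ge0$ be an operator on $SM$ with marginal $\sigma_S$, and write $\|X\|_\sigma^2=\mathrm{Tr}[\sigma X^\dagger X]$. Let $Z=\bigoplus_zZ_z$, with each $Z_z$ Hermitian on $SM$, and let $J$ be real. Define

$$
Y=V^\dagger(Z-J\hat s)V,\qquad\Xi=(Z-J\hat s)V-VY.\tag{A1}
$$

Then $V^\dagger\Xi=0$.

### 1. Lower bound

We show that, for every admissible $g$,

$$
\|\Xi\|_\sigma^2\ge J^2\,\mathrm{Tr}[\sigma_SW(g)].\tag{A2}
$$

Split $\Xi=\Xi_0-J(1-P)\hat sV$, where $\Xi_0=(Z-Jt)V-VY$. The two parts have orthogonal ranges, so

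$$
\|\Xi\|_\sigma^2=\|\Xi_0\|_\sigma^2+J^2\,\mathrm{Tr}[\sigma_SV^\dagger qV].\tag{A3}
$$

For $G=iJgV$, we have

$$
\|\Xi_0\|_\sigma^2\ge2\,\mathrm{Re\,Tr}[\sigma G^\dagger\Xi_0]-\|G\|_\sigma^2.\tag{A4}
$$

The operators $g$ and $Z$ commute, so the term containing $Z$ in the trace is purely imaginary. The term containing $Y$ vanishes because $V^\dagger gV=0$. The right-hand side of Eq. (A4) is therefore $J^2\,\mathrm{Tr}[\sigma_SV^\dagger(i[g,t]-g^2)V]$. This proves Eq. (A2).

### 2. Equality

Suppose that $\sigma_S>0$. Let $\sigma=|\psi\rangle\langle\psi|$ be a purification on $SS'$, and set $J=1$. We show that equality holds in Eq. (A2) for some $Z$ and some admissible $g$.

Put $\Psi=V\psi$. Choose $Z$ to minimize the norm of

$$
\xi=\Xi_0\psi=(1-VV^\dagger)(Z-t)\Psi.
$$

This is a finite-dimensional least-squares problem. At a minimum, $\mathrm{Re}\langle\xi|Z'|\Psi\rangle=0$ for every Hermitian $Z'=\bigoplus_zZ'_z$.

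Fix $z$ and take the Schmidt decomposition $\Psi_z=\sum_{j\le\ell}\sqrt{p_j}\,\alpha_j\otimes\beta_j$ between $SS'$ and $\mathcal E$, with $p_j>0$. Extend both families to orthonormal bases and write $\xi_z=\sum_{i,j}x_{ij}\,\alpha_i\otimes\beta_j$. The condition at the minimum gives

$$
x_{ij}\sqrt{p_j}+\bar x_{ji}\sqrt{p_i}=0\quad(i,j\le\ell),\qquad x_{ij}=0\quad(i>\ell,\ j\le\ell).\tag{A5}
$$

Since $\sigma_S>0$, the vectors $\beta_1,\dots,\beta_\ell$ span all matrix elements of $L_zU(s)$. Hence $Z_z\Psi_z$ and $(VY\psi)_z$ have no component with $j>\ell$. The vector $t\Psi_z$ has no component with $i>\ell$. Together with Eq. (A5), this gives $x_{ij}=0$ whenever $i>\ell$.

Define $\langle\beta_j|g_z|\beta_i\rangle=-ix_{ij}/\sqrt{p_i}$ for $i\le\ell$ and all $j$. By Eq. (A5), these entries extend to a Hermitian matrix $g_z$, and $\xi=ig\Psi$. From $V^\dagger\xi=0$ we get $V^\dagger gV\psi=0$. Thus $V^\dagger gV=0$, again because $\sigma_S>0$. For this $g$, $G\psi=\Xi_0\psi$, so Eq. (A4) is an equality.

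### 3. Time-local form

Let $\mathcal K(X)=i(H_{\rm eff}^\dagger X-XH_{\rm eff})$. This map is invertible, and

$$
\mathcal K\Big(\int_0^\infty U^\dagger XU\,ds\Big)=-X.
$$

Put $Y_2=V^\dagger(Z-J\hat s)^2V$. Integration by parts gives

$$
\mathcal K(Y)=J-\sum_zL_z^\dagger Z_zL_z,\qquad\mathcal K(Y_2)=2JY-\sum_zL_z^\dagger Z_z^2L_z.\tag{A6}
$$

We also have $\mathcal K(Y^2)=\{Y,\mathcal K(Y)\}+Y\Gamma Y$ and $\Xi^\dagger\Xi=Y_2-Y^2$. Combining these identities,

$$
\mathcal K(\Xi^\dagger\Xi)=-\sum_z(Z_zL_z-L_zY)^\dagger(Z_zL_z-L_zY).
$$

For $\rho=\int_0^\infty U\sigma U^\dagger ds$, it follows that

$$
\|\Xi\|_\sigma^2=\sum_z\|Z_zL_z-L_zY\|_\rho^2.\tag{A7}
$$

### 4. Special cases

Taking $Z=0$ and $J=1$ gives $Y=-T$. Equations (A2) and (A7) then give Eq. (15).

For a single jump operator of rank one, the range of $V$ lies in a fixed vector tensored with $\mathcal E$. Since $\dim\mathcal E\le d$, it fills this space. Thus $\Xi_0=0$ for $Z=0$, and Eq. (15) is an equality, attained at $g=0$. In this case $V^\dagger qV=\Xi^\dagger\Xi$, which gives the equation for $Q$ in Sec. IV A.

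For a classical system, $H=0$ and each $L_z$ is proportional to some $|\mu'\rangle\langle\mu|$. Let $\Pi_\mu$ project onto $e^{-\Gamma_\mu s/2}$. For each channel leaving $\mu$, take $g_z=i(1-\Pi_\mu)t\Pi_\mu+{\rm h.c.}$ This choice is admissible and gives $W(g)=\Gamma^{-2}$. Hence $\mathrm{Tr}[\sigma_SW(g)]=\sum_\mu p_\mu/\Gamma_\mu$, which equals the right-hand side of Eq. (15).

For the qubit of Sec. IV B, take $\psi$ maximally entangled. Then $\Psi\propto u_+\otimes f_++u_-\otimes f_-$, with $u_\pm$ orthonormal, and each $u_\pm\otimes f_\pm$ lies in the range of $V$. Write $tf_+=\alpha f_++\zeta f_-$. Complex conjugation gives $tf_-=\bar\alpha f_-+\bar\zeta f_+$. For $Z=\zeta|u_+\rangle\langle u_-|+{\rm h.c.}$, the vector $(Z-t)\Psi$ lies in the range of $V$. Thus $\Xi_0\psi=0$, and $g=0$ is optimal.

## Appendix B: Derivation of the Quantum TUR

Let $\mathcal L^\dagger$ be the adjoint generator of the controlled dynamics. Let $N_1(u)$ and $N_2(u)$ be the operators on $SM$ whose expectations in the initial state are the first two moments of $N(u)$. They vanish at $u=0$. Differentiating the tilted generator of counting statistics [23] gives

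$$
\dot N_1=\mathcal L^\dagger N_1+\sum\nu\tilde L^\dagger\tilde L,\qquad
\dot N_2=\mathcal L^\dagger N_2+\sum\big(2\nu\tilde L^\dagger N_1\tilde L+\nu^2\tilde L^\dagger\tilde L\big),\tag{B1}
$$

where the sums run over $(z,a)$.

For Hermitian $X$, we have $\mathcal L^\dagger(X^2)=\{X,\mathcal L^\dagger X\}+\sum[X,\tilde L]^\dagger[X,\tilde L]$. Therefore

$$
\partial_u(N_2-N_1^2)=\mathcal L^\dagger(N_2-N_1^2)+\sum\big(\nu\tilde L+[N_1,\tilde L]\big)^\dagger\big(\nu\tilde L+[N_1,\tilde L]\big).
$$

Taking the expectation in the steady state and integrating, we obtain

$$
\mathrm{Var}[N(\tau)]=\mathrm{Var}_\rho[N_1(\tau)]+\int_0^\tau du\sum\big\|\nu\tilde L+[N_1(u),\tilde L]\big\|_\rho^2.\tag{B2}
$$

The long-time form of this identity also appears in Ref. [10].

Define $J=\langle N(\tau)\rangle/\tau$ and

$$
\bar Y=\frac1\tau\int_0^\tau N_1(u)\,du,\qquad R=\frac{N_1(\tau)}\tau,\qquad Z_z=\sum_aF_{za}^\dagger(\nu_{za}+\bar Y)F_{za}.
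$$

Then $\mathrm{Tr}[\rho R]=J$. Averaging the first equation of (B1) over $u$ gives

$$
\mathcal K(\bar Y)=R-\sum_zL_z^\dagger Z_zL_z.\tag{B3}
$$

By convexity, replacing $N_1(u)$ by $\bar Y$ cannot increase the integral in Eq. (B2). Next,

$$
\sum_aF_{za}^\dagger\big(\nu_{za}\tilde L_{za}+[\bar Y,\tilde L_{za}]\big)=Z_zL_z-L_z\bar Y,
$$

and the row operator $(F_{za}^\dagger)_a$ is a contraction. Hence

$$
\mathrm{Var}[N(\tau)]\ge\tau^2b_1^2+\tau b_2^2,\qquad b_1=\|R-J\|_\rho,\qquad b_2^2=\sum_z\|Z_zL_z-L_z\bar Y\|_\rho^2.\tag{B4}
$$

Now define $Y$ by Eq. (A1), with these $Z$ and $J$. Comparing Eqs. (A6) and (B3), we find

$$
X\equiv Y-\bar Y=\int_0^\infty U^\dagger(R-J)U\,ds.
$$

To bound $X$, let $\phi(u)=(R-J)U(u)\sigma^{1/2}$ for $u\ge0$, and let $\phi(u)=0$ otherwise. With the Hilbert–Schmidt norm on its values, $\phi$ has $L^2$ norm $b_1$. For $u\ge0$,

$$
\Gamma^{1/2}XU(u)\sigma^{1/2}=\int_0^\infty\Gamma^{1/2}U(s)^\dagger\phi(u+s)\,ds.
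$$

The right-hand side is a convolution with Fourier multiplier $i\Gamma^{1/2}(H_{\rm eff}^\dagger-\omega)^{-1}$. Plancherel's theorem gives

$$
\sum_z\|L_zX\|_\rho^2\le\tau_0b_1^2.\tag{B5}
$$

Equations (A2), (A7) and (B5), with the triangle inequality, give

$$
|J|\sqrt{\mathcal T(\rho_S)}\le b_2+\sqrt{\tau_0}\,b_1.
$$

Finally, the Cauchy–Schwarz inequality and Eq. (B4) give

$$
J^2\mathcal T(\rho_S)\le\Big(\frac1\tau+\frac{\tau_0}{\tau^2}\Big)\big(\tau b_2^2+\tau^2b_1^2\big)\le\frac{\tau+\tau_0}{\tau^2}\mathrm{Var}[N(\tau)].
$$

This is Eq. (14).

## Appendix C: Construction of Asymptotically Optimal Controllers

First assume that $\sigma_S>0$. Let $\psi$ be a unit vector on $SS'$ that purifies $\sigma_S/\mathrm{Tr}\sigma_S$, and put $\bar s=\langle\psi|T|\psi\rangle=1/\mathrm{Tr}\sigma_S$. Take $Z$, $Y$ and $\Xi$ from Appendix A 2, so that $\|\Xi\psi\|^2=\bar s\,\mathcal T(\rho_S)$.

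### 1. Squeezed state

Fix $\epsilon>0$. On $n$ copies of $SS'$, let $\Pi_n$ be the spectral projector onto

$$
\Big|\sum_{j=1}^n\big(Y_j-\langle\psi|Y|\psi\rangle\big)\Big|\le\epsilon\sqrt n.
$$

Let $\Phi_n$ be the normalization of $\Pi_n\psi^{\otimes n}$. It is permutation symmetric and satisfies $\mathrm{Var}_{\Phi_n}[\sum_jY_j]\le\epsilon^2n$.

We claim that its one-copy marginal $\varphi_n$ converges to $|\psi\rangle\langle\psi|$. If $Y$ has zero variance in $\psi$, then $\Phi_n=\psi^{\otimes n}$. Otherwise, the $Y_j$ are independent, identically distributed and bounded in $\psi^{\otimes n}$. By the central limit theorem, $\|\Pi_n\psi^{\otimes n}\|$ has a positive limit.

Define $\Pi_n'$ in the same way, but omit the first summand. The same theorem gives $\|(\Pi_n-\Pi_n')\psi^{\otimes n}\|\to0$, since the limiting Gaussian has no atoms. The first factor of $\Pi'_n\psi^{\otimes n}$ is exactly $\psi$, which proves the claim.

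### 2. Protocol

At the start of a cycle, the controller prepares $\Phi_n$ and loads its first $S$ register into the system. At the $j$th jump, with label $z$, it measures $Z_z$ on the system and $S'_j$ and adds the outcome to $N$. It then discards these two registers and loads the next $S$ register. After $n$ jumps it starts a new cycle. A classical counter stores $j$.

This is a controller in the sense of Sec. II B. Its cycles are independent and identically distributed, and from any initial state a new cycle begins within $n$ jumps. The steady state is therefore unique. Its reduced state is

$$
\rho_S^{(n)}=\frac{\int_0^\infty U\,(\mathrm{Tr}_{S'}\varphi_n)\,U^\dagger ds}{\mathrm{Tr}[\varphi_nT]}\ \longrightarrow\ \rho_S.
$$

### 3. Precision

Let $N_{\rm cyc}$ and $\Theta_n$ be the total weight and the duration of one cycle. Their difference is distributed as the observable $\sum_j(Z-\hat s)_j$ in the state $V^{\otimes n}\Phi_n$. By Eq. (A1),

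$$
\sum_j(Z-\hat s)_jV^{\otimes n}=V^{\otimes n}\sum_jY_j+\sum_jV^{\otimes(j-1)}\otimes\Xi\otimes V^{\otimes(n-j)}.\tag{C1}
$$

Since $V^\dagger\Xi=0$, the $n+1$ terms on the right have orthogonal ranges. Hence

$$
\mathrm{Var}[N_{\rm cyc}-\Theta_n]=\mathrm{Var}_{\Phi_n}\Big[\sum_jY_j\Big]+n\,\mathrm{Tr}[\varphi_n\Xi^\dagger\Xi].\tag{C2}
$$

Add a constant to all weights so that $\langle N_{\rm cyc}\rangle=\langle\Theta_n\rangle$. This does not change Eq. (C2).

For a regenerative process with finite second moments, the renewal–reward formulas [24] are

$$
J=\frac{\langle N_{\rm cyc}\rangle}{\langle\Theta_n\rangle},\qquad D=\frac{\mathrm{Var}[N_{\rm cyc}-J\Theta_n]}{\langle\Theta_n\rangle}.\tag{C3}
$$

They apply here because the weight accumulated within a cycle is bounded and $\Theta_n$ has exponential tails. Thus $J=1$. Using $\langle\Theta_n\rangle=n\,\mathrm{Tr}[\varphi_nT]$, we obtain

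$$
\limsup_{n\to\infty}D\le\mathcal T(\rho_S)+\epsilon^2/\bar s.
$$

We now let $\epsilon\to0$ along a diagonal sequence.

If $\sigma_S$ is singular, apply the construction to $(1-\delta)\sigma_S+\delta\,1/\mathrm{Tr}\,T$, with corresponding state $\rho_S^\delta$. Since $\mathcal T$ is convex and finite, $\limsup_{\delta\to0}\mathcal T(\rho_S^\delta)\le\mathcal T(\rho_S)$. A second diagonal sequence gives $\limsup D/J^2\le\mathcal T(\rho_S)$.

In both cases, Result 1 and lower semicontinuity give $\liminf D/J^2\ge\mathcal T(\rho_S)$. This proves Result 2.

## Appendix D: Derivation of the Scaling at Exceptional Points

### 1. Lower bound

We first show that there are $c_0,k_0>0$ such that

$$
\big\|(Pe^{ik\hat s}P)^m\big\|^2\le1-c_0k^{2m},\qquad0<k\le k_0.\tag{D1}
$$

This is a discrete analogue of the short-time decay governed by the hypocoercivity index [25].

For a unit vector $f\in\mathcal E$, put $f_j=(Pe^{ik\hat s})^jf$ and $\varepsilon^2=1-\|f_m\|^2$. Then

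$$
\varepsilon^2=\sum_{j=1}^m\|f_j-e^{ik\hat s}f_{j-1}\|^2.
$$

Consequently $\|f_j-e^{ijk\hat s}f\|\le j\varepsilon$, and so $\|(1-P)e^{ijk\hat s}f\|\le j\varepsilon$ for $0\le j\le m$. The binomial formula gives

$$
\|(1-P)(e^{ik\hat s}-1)^mf\|\le m2^{m-1}\varepsilon.
$$

As $k\to0$, the left-hand side divided by $k^m$ tends to $\|(1-P)\hat s^mf\|$, uniformly on the unit sphere of $\mathcal E$. This limit is bounded away from zero. Indeed, multiplication by $s^m$ raises the degree of each nonzero polynomial coefficient of $e^{-i\lambda s}$ to at least $m\ge m_\lambda$. This proves Eq. (D1).

Now take any controller, and purify the initial state and the record of labels and outcomes. Each waiting time $s_j$ enters the amplitude only through one factor $U(s_j)$. The state $\Psi$ after $n$ jumps therefore satisfies $\mathbf P\Psi=\Psi$, where $\mathbf P=P^{\otimes n}$ acts on the time registers.

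We have $\Theta_n=\sum_j\hat s_j$, while $O$ acts on the record. Put $w=\|(\Theta_n-O)\Psi\|$ and $B=\mathbf Pe^{ik(\Theta_n-O)}\mathbf P$. Then $\|B\|\le1$ and $\|B\Psi-\Psi\|\le kw$. Hence

$$
1-mkw\le\|B^m\|=\big\|(Pe^{ik\hat s}P)^m\big\|^n\le e^{-nc_0k^{2m}/2}.
$$

For $k=k_0n^{-1/(2m)}$, the right-hand side is a constant smaller than one. This gives Eq. (17).

### 2. Upper bound

Let $N_c=1$. Choose a Jordan chain of length $m$, with $(H_{\rm eff}-\lambda)\psi_0=0$ and $(H_{\rm eff}-\lambda)\psi_j=\psi_{j-1}$. For real $k$, put $\psi(k)=\sum_{j<m}(-k)^j\psi_j$. Then

$$
(H_{\rm eff}-\lambda+k)\psi(k)=-(-k)^m\psi_{m-1}.
$$

Duhamel's formula gives

$$
U(s)\psi(k)=e^{-i(\lambda-k)s}\psi(k)+i(-k)^m\int_0^sU(s-u)e^{-i(\lambda-k)u}\psi_{m-1}\,du.\tag{D2}
$$

The integral and its $k$ derivatives decay exponentially in $s$, uniformly for small $k$.

Let $\hat\psi(k)=\psi(k)/\|\psi(k)\|$ and $v(k)=V\hat\psi(k)$. We have $L\psi_0\ne0$, because $V\psi_0=e^{-i\lambda s}L\psi_0$ is nonzero. Equation (D2) and $\|v(k)\|=1$ imply that, for small $k$,

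$$
v(k)=\chi(k)\otimes f_k+k^mr(k).\tag{D3}
$$

Here $\chi(k)=L\psi(k)/\|L\psi(k)\|$, and $f_k$ is the normalization of $e^{-i(\lambda-k)s}$. The vectors $r$, $\partial_kr$ and $\hat sr$ are bounded in norm.

Note that $(i\partial_k+\hat s)f_k=0$. Since $\langle\chi|i\partial_k\chi\rangle$ is real, there is a Hermitian matrix $Z(k)$ on $S$, smooth in $k$, with $(i\partial_k+Z(k))\chi(k)=0$. Thus

$$
y(k)\equiv\big(i\partial_k+\hat s+Z(k)\big)v(k)=O(|k|^{m-1}).
$$

The number $\langle v|y\rangle$ is real and of the same order. Subtracting it from $Z(k)$, we may assume that $y(k)\perp v(k)$.

Let $h$ be a smooth real function supported in $(-k_n,k_n)$, with $\int h^2=1$ and $\int h'^2\le C_1k_n^{-2}$. The controller prepares

$$
\Phi=\int dk\,h(k)\,|k\rangle\otimes\hat\psi(k)^{\otimes n}.
$$

It loads the $n$ system registers one at a time and stores each after its jump. The final state is $\Psi(k)=h(k)v(k)^{\otimes n}$. For $O=-i\partial_k-\sum_jZ_j(k)$, we obtain

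$$
(\Theta_n-O)\Psi=ih'\,v^{\otimes n}+h\sum_jv^{\otimes(j-1)}\otimes y\otimes v^{\otimes(n-j)}.
$$

The terms are orthogonal, so

$$
\|(\Theta_n-O)\Psi\|^2\le C_1k_n^{-2}+C_2\,n\,k_n^{2m-2}.\tag{D4}
$$

Taking $k_n$ to be a small constant times $n^{-1/(2m)}$ makes this at most $Cn^{1/m}$.

The $k$ register can be made finite dimensional. Let $\mathcal R$ be the span of the $d^n$ component functions of $\Phi$. The projector onto $\mathcal R$ fixes $\Psi$ and commutes with $\Theta_n$. Compressing $O$ to $\mathcal R\otimes(\mathbb C^d)^{\otimes n}$ therefore gives a Hermitian matrix and cannot increase the left-hand side of Eq. (D4). The controller measures this matrix after the $n$th jump. This proves Eq. (18).

If $L$ has rank one, $\chi(k)$ is constant up to a phase, and $Z(k)$ can be taken to be a scalar. Then $O$ acts only on $\mathcal R$ and can be measured before the first jump. At least one outcome has conditional mean-square error at most $Cn^{1/m}$. Preparing the corresponding state gives $\mathrm{Var}[\Theta_n]\le Cn^{1/m}$.

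Finally, for any single jump operator, repeat the protocol in cycles. Use the measured value of $O$, shifted to have mean $\langle\Theta_n\rangle$, as the weight of each cycle. Equation (C3) gives $D/J^2=O(n^{1/m-1})$. By Result 1, $\mathcal T_*=0$ whenever $m\ge2$.
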